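# An Exact Level-Spacing Law for the Rotating Pöschl–Teller Potential with its Relativistic and Thermodynamic Consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation with the hyperbolic Pöschl–Teller (PT) potential without approximating the centrifugal term. The usual approximate spectrum is proportional to $\ell(\ell+1)d_0-(\zeta-n)^2$, with $d_0=0$ or $d_0=1/12$. We prove that any two true levels with the same $\ell\ge1$ satisfy this formula exactly for a unique pair $(\zeta,d_0)$, and that $0<d_0<1/15$ in every case. Both constants are best possible. They hold for all well depths and up to the dissociation threshold. We deduce closed-form bounds on every vibrational spacing and a depth-independent bound on the last level. Spacing bounds are also derived for the Dirac equation under spin and pseudospin (p-spin) symmetry, and some special cases are examined. Finally, we enclose the vibrational partition function, free energy $F$, entropy $S$, mean energy $U$ and specific heat $C$ at every temperature.

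## 1. Introduction

Solvable potentials are a common starting point in molecular and nuclear physics, because their spectra can be written down and summed into thermodynamic functions. Most exponential-type potentials cease to be solvable when the centrifugal barrier is present. The factorization, Nikiforov–Uvarov and asymptotic iteration methods then apply only after $1/r^2$ has been replaced by a more convenient function, following Pekeris [1] or Greene and Aldrich [2].

A standard example is the PT potential [3, 4]

$$V(r)=\frac{A}{\cosh^2\alpha r}+\frac{B}{\sinh^2\alpha r},\qquad A<0\le B,\quad r>0. \tag{1}$$

The replacement $r^{-2}\to\alpha^2(4d_0+\sinh^{-2}\alpha r)$ leads to the spectrum

$$E_{n\ell}=\frac{2\alpha^2\hbar^2}{\mu}\left[\ell(\ell+1)d_0-(\zeta-n)^2\right], \tag{2}$$

where $\zeta$ does not depend on $n$. The value $d_0=0$ was used in Ref. [5] and $d_0=1/12$ in Ref. [6]. With the latter value, Ikhdair, Falaye and Adepoju [7] treated the Schrödinger and Dirac equations and obtained a high-temperature partition function. Later authors added a $\cosh^{-2}$ term to the replacement [8], matched it at the potential minimum [9], or combined several schemes [10]. The thermodynamic sums have also been evaluated by Poisson summation [11]. These formulas come without proved error bounds. In particular, we know of no published result that controls their level spacings better than a subtraction of bounds on the individual levels.

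In the present work we keep the true centrifugal term and prove the following.

> **Spacing law.** Let $\ell\ge1$ and take any two exact bound levels of (1) with this $\ell$. There is exactly one pair $(\zeta,d_0)$ for which (2) gives both of them, and $0<d_0<1/15$. Neither constant can be improved, for any $\ell$ and any pair of radial quantum numbers.

Thus neither of the customary values of $d_0$ ever occurs.

The proof combines two known tools. One is the observation of Krein [12] and Adler [13] that the Wronskian of consecutive eigenfunctions has no zeros. The other is an off-diagonal hypervirial relation [14]. Comparisons of spectra with the Coulomb and oscillator cases go back to Baumgartner, Grosse and Martin [15], and consecutive gaps of diffusion operators were estimated by intertwining in Ref. [16]. Sign arguments with test functions appear in Ref. [17], and moments of a positive solution in Ref. [18]. The new step here is to average against the Wronskian with a test function that removes both $A$ and $B$.

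Section 2 derives the basic identity. Section 3 contains the spacing law and its extension to the Dirac equation. Special cases are treated in Section 4 and the thermodynamic functions in Section 5. Section 6 discusses the accuracy of the bounds, and Section 7 concludes.

## 2. Method of Analysis

Consider

$$-u''+Y(x)u=-k^2u,\qquad x>0,\quad k>0. \tag{3}$$

We assume that $Y$ is smooth and that $Y,Y',Y''=O(x^{-2})$ at infinity. We also assume that $x^2Y$ is analytic at the origin, with value $\Lambda^2-\frac14$ there and $\Lambda>0$. The $n$-th bound state $u_n$ has exactly $n$ nodes [19]. Near the origin it is $x^{\Lambda+1/2}$ times an analytic function, which we take positive. At infinity $u_n,u_n'=O(e^{-k_nx})$.

For two consecutive bound states we write

$$\delta=k_n-k_{n+1},\qquad s=k_n+k_{n+1},\qquad \omega_n=k_n^2-k_{n+1}^2=\delta s,\qquad Q=\delta^2+s^2 .$$

Their Wronskian $W=u_n'u_{n+1}-u_nu_{n+1}'$ vanishes at $0$ and at $\infty$, and it satisfies

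$$W'=\omega_nu_nu_{n+1}. \tag{4}$$

We first recall why $W>0$ [12, 13]. Suppose that $u_{n+1}$ had no zero inside some nodal interval of $u_n$, and take both functions positive there. Then $W\ge0$ at the left end and $W\le0$ at the right end, contrary to (4). Hence each of the $n+1$ nodal intervals of $u_n$ contains exactly one node of $u_{n+1}$.

At the $j$-th node of $u_{n+1}$, the signs of $u_n$ and $u_{n+1}'$ are $(-1)^{j-1}$ and $(-1)^j$. At the $j$-th node of $u_n$, both $u_n'$ and $u_{n+1}$ have sign $(-1)^j$. So $W>0$ at all these points. By (4), $W$ is strictly monotone between them and on the two end intervals. Therefore $W>0$ on $(0,\infty)$.

Next put $y=u_nu_{n+1}$ and $z=u_n'u_{n+1}'$. Equation (3) gives

$$y''=\left(2Y+\tfrac12Q\right)y+2z,\qquad 2z'=\left(2Y+\tfrac12Q\right)y'-\omega_nW .$$

Eliminating $z$ and using $y=W'/\omega_n$, we find

$$W''''-(Q+4Y)W''-2Y'W'+\omega_n^2W=0. \tag{5}$$

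Let $f$ be a smooth odd function which, with its first four derivatives, is $O(e^{cx})$ for some $c<s$. Multiply (5) by $f$ and integrate by parts. The boundary terms are $O(x^{2\Lambda})$ at the origin, because $W=O(x^{2\Lambda+2})$, and they are $O(e^{(c-s)x})$ at infinity. We obtain

$$\int_0^\infty W\left(f''''-Qf''+\omega_n^2f\right)dx=2\int_0^\infty W\left(2Yf''+3Y'f'+Y''f\right)dx. \tag{6}$$

Since $W$ is positive, (6) turns pointwise inequalities into inequalities for the spacing, however large $n$ may be.

## 3. Bound State Solutions

### 3.1 Schrödinger equation with the exact centrifugal term

We introduce

$$x=\alpha r,\quad L=\ell(\ell+1),\quad a=-\frac{2\mu A}{\hbar^2\alpha^2},\quad b=\frac{2\mu B}{\hbar^2\alpha^2},\quad E_{n\ell}=-\frac{\hbar^2\alpha^2}{2\mu}k_n^2 ,$$

and assume $\ell\ge1$. The radial equation is then (3) with

$$Y=\frac{L}{x^2}+\frac{b}{\sinh^2x}-\frac{a}{\cosh^2x}. \tag{7}$$

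If $x^{-2}$ is replaced by $\sinh^{-2}x$, the negative eigenvalues are $-K_n^2$, where $n\ge0$ runs over the integers with $K_n>0$ [3, 4] and

$$K_n=\lambda-\Lambda-2n-1,\qquad \lambda=\sqrt{a+\tfrac14},\qquad \Lambda=\sqrt{b+\left(\ell+\tfrac12\right)^2}. \tag{8}$$

This is (2) with $d_0=0$ and $\zeta=K_0/2$. In Ref. [7] the roles of $\lambda$ and $\Lambda$ are interchanged, which corresponds to the behaviour $x^{1/2-\Lambda}$ at the origin. We use the regular solution.

Differentiating the expansion

$$\coth x=\frac1x+\sum_{j\ge1}\frac{2x}{x^2+j^2\pi^2} \tag{9}$$

shows that $x^{-2}-\sinh^{-2}x<\sum_j2/(j\pi)^2=1/3$. This difference is also positive. By the min–max principle [19], level $n$ exists if $K_n>\sqrt{L/3}$. Whenever it exists, $K_n>0$ and

$$K_n^2-\frac L3\le k_n^2\le K_n^2. \tag{10}$$

If we set $k_n=0$ for a missing level, the same principle shows that $k_n$ is a continuous nondecreasing function of $a$. It tends to infinity with $a$.

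#### 3.1.1 The spacing law

Let $t=\sinh^2x$, with subscripts $t$ denoting derivatives. In (6) we choose $f=g(t)\sinh2x$, where $g$ is a polynomial of degree $j$. This is allowed when $s>2j+2$. Define

$$P(t)=t(1+t)Y=b+(b-a)t+L\,\frac{\sinh^22x}{4x^2},\qquad \mathcal Dg=4t(1+t)g_{tt}+6(1+2t)g_t+4g .$$

From $dt/dx=\sinh2x$ and $\sinh^22x=4t(1+t)$ we get

$$f''=\sinh2x\;\mathcal Dg,\qquad 2Yf''+3Y'f'+Y''f=4\sinh2x\,\left(P_{tt}g+3P_tg_t+2Pg_{tt}\right). \tag{11}$$

Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure proportional to $W\sinh2x\,dx$. Equation (6) becomes

$$\left\langle\mathcal D^2g-Q\,\mathcal Dg+\omega_n^2g\right\rangle=8\left\langle P_{tt}g+3P_tg_t+2Pg_{tt}\right\rangle. \tag{12}$$

The parameters $a$ and $b$ enter $P$ only through a linear function of $t$, so they drop out of $P_{tt}$. Evaluating the second formula in (11) at $g=1$ gives $P_{tt}=2L\phi(t)$, where

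$$\phi(t)=\frac1{x^2}-\frac{3\coth2x}{2x^3}+\frac3{4x^4}=24\sum_{j\ge1}\frac{1}{j^2\pi^2\,(j^2\pi^2+4x^2)} . \tag{13}$$

The series follows from (9) and $\sum j^{-2}=\pi^2/6$. It shows that $\phi$ decreases strictly from $\phi(0)=24/90=4/15$ to $0$.

Suppose for the moment that $s>2$, and take $g=1$ in (12). Then

$$(\delta^2-4)(s^2-4)=\omega_n^2-4Q+16=16\sigma_n,\qquad \sigma_n=L\langle\phi\rangle\in\left(0,\frac{4L}{15}\right). \tag{14}$$

In particular, $s>2$ implies $\delta>2$.

We now show that $s>2$ always holds. Suppose that level $n+1$ exists and $s\le2$. Increase $a$ to the largest value $a_*$ at which $s=2$. For $a>a_*$ we have $\delta>2$, so $\delta\ge2=s$ at $a_*$ by continuity. This contradicts $k_{n+1}>0$.

Hence (14) holds for every consecutive pair, and $\omega_n=\delta s>4$. Since $Q=4k_{n+1}^2+2\omega_n=4k_n^2-2\omega_n$, solving (14) for $\omega_n$ gives

$$\boxed{\;\omega_n=4+4\sqrt{k_{n+1}^2+\sigma_n}=4\sqrt{k_n^2+\sigma_n}-4,\qquad 0<\sigma_n<\frac{4\ell(\ell+1)}{15}.\;} \tag{15}$$

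For $n<n'$, the function $\sqrt{k_n^2+\sigma}-\sqrt{k_{n'}^2+\sigma}$ is strictly decreasing in $\sigma$. By (15) it equals $2$ when $n'=n+1$ and $\sigma=\sigma_n$. Adding over consecutive pairs, we find

$$k_n-k_{n'}>2(n'-n)>\sqrt{k_n^2+\tfrac{4L}{15}}-\sqrt{k_{n'}^2+\tfrac{4L}{15}}. \tag{16}$$

The function therefore equals $2(n'-n)$ at one value $\sigma\in(0,4L/15)$. By the same monotonicity, this value lies between the least and the greatest of $\sigma_n,\dots,\sigma_{n'-1}$.

With $d_0=\sigma/4L$ and $\zeta=n+\frac12\sqrt{k_n^2+\sigma}$, both levels satisfy (2). The pair $(\zeta,d_0)$ is unique, because the difference of the two equations is linear in $\zeta$. This proves the spacing law, apart from the optimality of its constants.

#### 3.1.2 Location of the shift and optimality

Higher test functions locate $\sigma_n$ within its interval. We need the signs

$$\phi_t<0,\qquad \phi_{tt}>0,\qquad \phi_{ttt}<0. \tag{17}$$

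By (13), the first three derivatives of $\phi$ with respect to $x^2$ have signs $-,+,-$. Also,

$$\frac{d(x^2)}{dt}=\frac{x}{\sqrt{t(1+t)}}=\int_0^1\frac{dv}{1+(1-v^2)t},$$

so the first three derivatives of $x^2$ with respect to $t$ have signs $+,-,+$. The chain rule gives (17).

Assume that $k_{n+1}^2\ge10+L/10$. Then $s>6$ and $Q>40+2L/5$, so the denominators below are positive. Put $m_j=\langle t^j\rangle$ and $h=a-b-4L/3$. We have

$$P(0)=b+L,\qquad P_t(0)=-h,\qquad 0<P_{tt}\le\frac{8L}{15}.$$

For $g=t$ we find $\mathcal Dg=6+16t$ and $\mathcal D^2g=120+256t$. Using (14) to remove $\omega_n^2$ from (12), we obtain

$$(12Q-240-16\sigma_n)\,m_1+8\left\langle tP_{tt}+3(P_t+h)\right\rangle=6(4h+20-Q).$$

The function being averaged lies between $0$ and $32Lt/15$. Therefore $0<t_-\le m_1\le t_+$, where

$$t_-=\frac{4h+20-Q}{2Q-40+128L/45},\qquad t_+=\frac{4h+20-Q}{2Q-40-32L/45}. \tag{18}$$

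For $g=t^2$ we find $\mathcal Dg=20t+36t^2$ and $\mathcal D^2g=120+1040t+1296t^2$. Convexity of $P$ gives $t^2P_{tt}+6tP_t+4P\ge4(b+L)-10ht$. Equation (12) then yields

$$(32Q-1280-16\sigma_n)\,m_2\le(80h+1040-20Q)\,m_1-32(b+L)+120 .$$

If $b+L\ge15/4$, it follows that

$$\frac{m_2}{m_1}\le t_*=\frac{20h+260-5Q-\left[8(b+L)-30\right]/t_+}{8Q-320-16L/15}. \tag{19}$$

By (17) and Jensen's inequality, $\langle\phi\rangle\ge\phi(m_1)\ge\phi(t_+)$. For the opposite bound, write

$$\phi(t)=\frac4{15}-t\chi(t),\qquad \chi(t)=-\int_0^1\phi_t(vt)\,dv .$$

The function $\chi$ is positive, decreasing and convex by (17). Jensen's inequality for the measure weighted by $t/m_1$ gives $\langle t\chi\rangle\ge m_1\chi(m_2/m_1)\ge t_-\chi(t_*)$. Thus

$$\phi(t_+)\le\frac{\sigma_n}{L}\le\frac4{15}-\frac{t_-}{t_*}\left[\frac4{15}-\phi(t_*)\right]. \tag{20}$$

Only the upper bound requires $b+L\ge15/4$.

Now let $a\to\infty$ with $n$, $\ell$ and $b/a\in(0,1)$ fixed. By (8) and (10), $Q=4(\sqrt a-\sqrt b)^2+O(a^{1/2})$. Substitution in (18) and (19) shows that $t_-$, $t_+$ and $t_*$ all equal $t_e+O(a^{-1/2})$, where

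$$t_e=\frac{\sqrt b}{\sqrt a-\sqrt b}$$

is the value of $t$ at the minimum of $V$. Hence

$$\sigma_n=L\,\phi(t_e)+O(a^{-1/2}). \tag{21}$$

As $b/a$ runs over $(0,1)$, $\phi(t_e)$ runs over all of $(0,4/15)$. Every number in $(0,1/15)$ is therefore a limit of exact values of $d_0$, for each $\ell\ge1$ and each pair $n<n'$. This proves that both constants are optimal.

The quantity $L\phi(t_e)$ is the constant term in Zlatev's Pekeris-type spectrum [9]. Equation (14) identifies the exact shift as an average of his expression, and (20) bounds the difference between the two.

#### 3.1.3 Bounds in closed form

Combining (10) with (15), we obtain for every consecutive pair

$$\boxed{\;4+4\sqrt{\max\left(K_{n+1}^2-\tfrac L3,\,0\right)}\;<\;\omega_n\;<\;4+4\sqrt{K_{n+1}^2+\tfrac{4L}{15}}.\;} \tag{22}$$

The approximate spacing $4+4K_{n+1}$ lies in the same interval, whose length is at most $12L/(5K_{n+1})$.

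Applying the two forms of (15) to the spacings on either side of level $n+1$ gives

$$\left|\omega_n-\omega_{n+1}-8\right|<4\left(\sqrt{k_{n+1}^2+\tfrac{4L}{15}}-k_{n+1}\right)<\frac{8L}{15\,k_{n+1}}. \tag{23}$$

This bounds the departure of the Birge–Sponer plot from a straight line.

Finally, let $N\ge1$ be the number of bound states with the given $\ell$. Increase $a$ until level $N$ is about to appear, and let $k_N\to0$ in (15). Since $k_{N-1}$ is nondecreasing in $a$, the last level of the original potential satisfies

$$k_{N-1}^2\le4+8\sqrt{L/15}, \tag{24}$$

whatever the values of $A$ and $B$.

### 3.2 Dirac equation with the exact spin–orbit term

We set $\hbar=c=1$ and start from the second-order equations of Ref. [7]. The rest mass is $M$, and $\kappa$ is the spin–orbit quantum number.

#### 3.2.1 Pseudospin symmetry limit

Let the sum of the vector and scalar potentials be a constant $C_{ps}$, and let their difference be $V$. The lower spinor component satisfies

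$$\left[-\frac{d^2}{dr^2}+\frac{L}{r^2}+\gamma\hat V\right]\psi=\gamma e\,\psi,\qquad \gamma=\gamma_0+e, \tag{25}$$

with

$$L=\kappa(\kappa-1),\qquad \hat V=-V,\qquad e=-E-M,\qquad \gamma_0=2M+C_{ps}.$$

We take $\hat V$ of the form (1), so the signs of $A$ and $B$ in $V$ are reversed here. We assume $L>0$ and consider bound states with $\gamma>0$ and $e<0$. Let $D=-\inf\hat V$ be the depth of the well.

Write $H_0=-d^2/dr^2+L/r^2$, and let $\mathcal E_n(\gamma)$ be the $n$-th eigenvalue of $\gamma^{-1}H_0+\hat V$. Since $H_0\ge0$, the function $\mathcal E_n(\gamma)$ is nonincreasing. Since $\hat V+D\ge0$, the eigenvalue $\gamma[\mathcal E_n(\gamma)+D]$ of $H_0+\gamma(\hat V+D)$ is nondecreasing.

Let $(e,\gamma)$ and $(e',\gamma')$ belong to the solutions of (25) with $n$ and $n+1$ nodes. Then $e=\mathcal E_n(\gamma)$ and $e'=\mathcal E_{n+1}(\gamma')$. The first monotonicity property forces $e'>e$.

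At the fixed value $\gamma'$, (25) is the problem of Section 3.1 with $2\mu=\gamma'$. Its level $n+1$ has $k^2=\gamma'|e'|/\alpha^2$, and its spacing is $\alpha^2\omega_n=\gamma'[e'-\mathcal E_n(\gamma')]$. The two monotonicity properties give

$$\gamma'(e'-e)\le\alpha^2\omega_n\le\gamma'(e'+D)-\gamma(e+D)=(e'-e)(\gamma'+e+D).$$

Using (15) and $e<0$, we find for the corresponding Dirac energies

$$\frac{4\alpha^2(1+k)}{\gamma'+D}<|E'-E|<\frac{4\alpha^2\left(1+\sqrt{k^2+4L/15}\right)}{\gamma'}. \tag{26}$$

Here $\gamma'=M-E'+C_{ps}$ and $k^2=\gamma'(M+E')/\alpha^2$.

#### 3.2.2 Spin symmetry limit

Now let the difference of the potentials be a constant $C_s$, and let their sum be the potential (1). The upper component satisfies (25) with

$$L=\kappa(\kappa+1),\qquad \hat V=V,\qquad e=E-M,\qquad \gamma_0=2M-C_s .$$

Hence (26) holds again, with $\gamma'=M+E'-C_s$ and $k^2=\gamma'(M-E')/\alpha^2$.

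## 4. Some special cases of the PT potential

### 4.1 S-wave case

For $\ell=0$ we have $k_n=K_n$ and $\sigma_n=0$. The two ends of (22) then coincide with the exact spacing.

### 4.2 Reflectionless-type and symmetric PT potentials

Both potentials have $B=0$. For fixed $n$ and $\ell\ge1$, (10) and (18) give $t_+=O(a^{-1/2})$ as $a\to\infty$. By (15) and the lower bound in (20),

$$d_0=\frac1{15}-O(a^{-1/2}).$$

For the low levels of these wells, the limiting constant in the spacing is therefore $1/15$ rather than $1/12$.

### 4.3 Four-parameter PT potential

For molecules one often replaces $r$ by $r-r_0$ in (1), with $r>r_0>0$ and $B>0$ [9]. Put $x=\alpha(r-r_0)$ and $\rho=\alpha r$. If $s>2$, the choice $f=\sinh2x$ in (6) gives

$$(\omega_n-4)^2=16\left(k_{n+1}^2+\sigma_n\right),\qquad \sigma_n=L\left\langle\frac1{\rho^2}-\frac{3\coth2x}{2\rho^3}+\frac3{4\rho^4}\right\rangle .$$

Since $\coth2x>\coth2\rho$, the function being averaged is smaller than $\phi(\sinh^2\rho)$, and hence smaller than $\phi(\sinh^2\alpha r_0)$. If $s\le2$, then $\omega_n<4$. In both cases, for $\ell\ge1$,

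$$\omega_n<4+4\sqrt{k_{n+1}^2+L\,\phi(\sinh^2\alpha r_0)}. \tag{27}$$

### 4.4 The nonrelativistic limit

Set $C_s=0$ and $M=\mu$. When $D/M\to0$, both denominators in (26) equal $2\mu[1+O(D/M)]$, and (26) reduces to (15). The Dirac bounds thus cost only a relative amount of order $D/M$.

## 5. Thermodynamic properties of the Schrödinger–PT problem

As in Ref. [7], we sum over the bound states of a fixed $\ell$. Energies are measured from the lowest of them in units of $\hbar^2\alpha^2/2\mu$, and $S$ and $C$ are in units of $k_B$. The exact partition function is

$$Z=\sum_{n<N}e^{-\beta\epsilon_n},\qquad \epsilon_n=\sum_{j<n}\omega_j,\qquad \beta=\frac{\hbar^2\alpha^2}{2\mu k_BT}.$$

Assume $K_0>\sqrt{L/3}$. We compare the exact spectrum with two explicit ladders.

- Ladder 1 has the upper bounds in (22) as its spacings. Its number of levels $N_1$ is the number of $n\ge0$ with $K_n>\sqrt{L/3}$.
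- Ladder 2 has the lower bounds in (22) as its spacings. Its number of levels $N_2$ is the number of $n\ge0$ with $K_n>0$.

Section 3.1 gives $N_1\le N\le N_2$. We label the levels and thermodynamic functions of the ladders by $1$ and $2$. The following bounds hold at every temperature.

**1. The free energy $F$.** Comparison term by term gives

$$Z_1\le Z\le Z_2,\qquad -\beta^{-1}\ln Z_2\le F\le-\beta^{-1}\ln Z_1. \tag{28}$$

**2. The entropy $S$.** Differentiating $S=\ln Z+\beta U$ with respect to one spacing gives

$$\frac{\partial S}{\partial\omega_j}=-\beta^2\,\mathrm{Cov}\left(\epsilon_n,\mathbf 1_{n>j}\right)\le0 .$$

The covariance is taken in the Gibbs distribution, and it is nonnegative because both arguments increase with $n$. Removing the top levels amounts to sending one spacing to infinity. Therefore

$$S_1\le S\le S_2. \tag{29}$$

This argument needs control of each spacing, which is what (22) supplies.

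**3. The mean energy $U$.** From $\beta U=S-\ln Z$ we get

$$\beta^{-1}(S_1-\ln Z_2)\le U\le\beta^{-1}(S_2-\ln Z_1). \tag{30}$$

**4. The specific heat $C$.** Write the variance of the energy as a sum over pairs:

$$C=\frac{\beta^2}{Z^2}\sum_{i<j<N}(\epsilon_j-\epsilon_i)^2e^{-\beta(\epsilon_i+\epsilon_j)}.$$

Each difference $\epsilon_j-\epsilon_i$ is a sum of spacings. Bounding the factors separately gives

$$C_{12}\le C\le C_{21},\qquad C_{pq}=\frac{\beta^2}{Z_q^2}\sum_{i<j<N_p}\left(\epsilon^{(q)}_j-\epsilon^{(q)}_i\right)^2e^{-\beta\left(\epsilon^{(p)}_i+\epsilon^{(p)}_j\right)}. \tag{31}$$

For deep wells, the enclosure of $Z$ closes uniformly in temperature. To see this, let $R=K_0-\sqrt{L/3}$ and $\eta=2\sqrt{3L/5}/R$. For $n<N_1$ we have $2n<R$, and summing the spacings gives

$$\epsilon_n^{(2)}\ge4n(R-n)\ge2nR,\qquad \epsilon_n^{(1)}-\epsilon_n^{(2)}\le4n\sqrt{3L/5}\le\eta\,\epsilon_n^{(2)} .$$

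Put $z_n=e^{-\beta\epsilon_n^{(2)}}$. This sequence decreases and $z_0=1$. By the power mean inequality,

$$Z_1\ge\sum_{n<N_1}z_n^{1+\eta}\ge N_1^{-\eta}\sum_{n<N_1}z_n\ge N_1^{-\eta}\,\frac{N_1}{N_2}\,Z_2 .$$

Since $N_2-N_1\le1+\sqrt{L/12}$, we conclude that for fixed $\ell$ and all $T>0$,

$$0\le\ln\frac{Z_2}{Z_1}\le\ln\frac{N_2}{N_1}+\eta\ln N_1=O\!\left(\frac{\ln K_0}{K_0}\right). \tag{32}$$

## 6. Discussion

Subtracting the elementary bounds (10) for two levels fixes a spacing within an interval of length $2L/3$. Equation (22) reduces this length to at most $12L/(5K_{n+1})$. For example, with $\ell=1$ and $K_{n+1}=100$, subtraction gives $\omega_n=404\pm2/3$, whereas (22) gives $403.986<\omega_n<404.011$. For low levels and small $\alpha$, the proved error in physical units falls from order $\alpha^2$ to order $\alpha^3$. If the binding energy of the upper level is known, (15) and (20) reduce it to order $\alpha^4$.

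The law can also be read in reverse. One transition determines the binding energy of its lower level through $k_n^2=(1+\omega_n/4)^2-\sigma_n$. The uncertainty is $4L/15$, no knowledge of $A$ or $B$ is needed, and Section 3.1.2 shows that this uncertainty cannot be reduced uniformly. Moreover, for a given upper level, the choice $d_0=0$ always underestimates the spacing and $d_0=1/12$ always overestimates it.

We make no comparison with the molecular table of Ref. [7]. Its parameters $A=-2$ and $B=3$ make (1) positive everywhere, so that potential has no bound states.

The results have three limitations. They concern energy differences, and they do not improve (10) for the absolute position of the lowest level. The Dirac bounds are not claimed to be optimal at finite $M$. For $r_0>0$ we have proved only the upper bound (27).

## 7. Conclusion

We have replaced the approximate PT spectrum by an exact statement about the true radial equation. Any two levels of the same $\ell\ge1$ obey formula (2) with a shift $0<d_0<1/15$, and this interval is the smallest possible. For consecutive levels the shift is the average of an explicit function against their nodeless Wronskian. This representation bounds every vibrational spacing up to dissociation and extends to the Dirac equation under spin and p-spin symmetry. It also encloses the vibrational thermodynamic functions at all temperatures.
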